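\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Colour-biased spanning subgraphs]{Colour-biased spanning subgraphs in random and randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A copy of a graph $H$ in an $r$-edge-coloured graph has colour bias $t$ if its most frequent colour appears on $e(H)/r+t$ edges. Chen, Cheng and Yan showed that adding $O(n)$ random edges to a graph of linear minimum degree forces a Hamilton cycle with $\Omega(n)$ colour bias in every colouring.

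We prove that this is a case of a general principle. Let $H$ be any $n$-vertex graph with bounded degree and no isolated vertices. If adding $G(n,p)$ to every graph of small linear minimum degree typically creates a copy of $H$, then adding $G(n,Cp)$ to a graph of minimum degree $\alpha n$ typically creates a copy with $\Omega(n/r)$ colour bias in every $r$-colouring. This gives colour-bias versions of the known theorems on spanning trees, factors, powers of Hamilton cycles and graphs of given maximum degree in randomly perturbed graphs. The principle fails in $G(n,p)$ alone: for $k\ge3$ and two colours, we show that the threshold for colour-biased $K_k$-factors is $n^{-2/(k+1)}$, which exceeds the threshold for their existence by a power of $n$.
\end{abstract}

\maketitle

\section{Introduction}

When does every edge-colouring of a graph contain a given spanning subgraph in which one colour is over-represented? This question goes back to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS}. It has since been studied for Hamilton cycles~\cite{BCJP,FHLT,GKM}, factors~\cite{BCPT,BCG,CCGL}, trees~\cite{HLMP} and general subgraphs of the complete graph~\cite{CGK}. Let $G$ and $H$ be graphs on $n$ vertices. The \emph{colour bias} of a copy of $H$ in an $r$-colouring $\chi$ of $E(G)$ is the number of its edges in its most frequent colour, minus $e(H)/r$. We are interested in
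$$h_r(G,H)=\min_{\chi}\max_{H'}\{\text{colour bias of $H'$ in $\chi$}\},$$
where $\chi$ runs over the $r$-colourings of $E(G)$ and $H'$ over the copies of $H$ in $G$. If there are no copies, we set $h_r(G,H)=0$. For $k\mid n$, let $F_{n,k}$ be the $K_k$-factor on $n$ vertices.

In dense graphs, forcing colour bias can be harder than forcing a copy. Minimum degree $(1-1/k)n$ gives a $K_k$-factor by the Hajnal--Szemer\'edi theorem, whereas Balogh, Csaba, Pluh\'ar and Treglown~\cite{BCPT} proved the following.

\begin{theorem}[Balogh, Csaba, Pluh\'ar and Treglown]
Let $k\ge3$ and $\alpha>1-1/(k+1)$. Every $n$-vertex graph $G$ with $k\mid n$ and $\delta(G)\ge\alpha n$ satisfies $h_2(G,F_{n,k})=\Omega(n)$. The constant $1-1/(k+1)$ cannot be lowered.
\end{theorem}

Chan, Cheng, Gishboliner and Li~\cite{CCGL} showed that the same minimum degree suffices for any fixed number of colours. In random graphs, Gishboliner, Krivelevich and Michaeli~\cite{GKM} proved that Hamilton cycles with $\Omega(n)$ colour bias are forced as soon as $p$ passes the Hamiltonicity threshold.

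The two settings meet in the \emph{randomly perturbed graph} $G_\alpha\cup G(n,p)$ of Bohman, Frieze and Martin~\cite{BFM}. Here and below, $G_\alpha$ denotes an arbitrary $n$-vertex graph with $\delta(G_\alpha)\ge\alpha n$. They proved that $p=O(1/n)$ makes this graph Hamiltonian, and Chen, Cheng and Yan~\cite{CCY} obtained colour bias at the same order of $p$.

\begin{theorem}[Chen, Cheng and Yan]\label{thm:CCY}
For all $\alpha>0$ and $r\ge2$ there is $C>0$ such that, for every $G_\alpha$, with high probability $h_r\big(G_\alpha\cup G(n,C/n),C_n\big)=\Omega(n)$.
\end{theorem}

Their proof finds a long, almost monochromatic path among the random edges, and uses $G_\alpha$ to complete it. Many other spanning subgraphs are known to appear in randomly perturbed graphs~\cite{BTW,BMPP,KKS}, and for these the random edges alone need not carry any bias. Our main result shows that Theorem~\ref{thm:CCY} nevertheless extends to every graph of bounded degree: a theorem on existence always implies a theorem on colour bias, at the cost of a constant factor in $p$.

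\begin{theorem}\label{thm:main}
For all $\alpha>0$ and $\Delta\in\mathbb N$ there are $\alpha',c,C>0$ with the following property. Let $H$ be an $n$-vertex graph with $1\le\delta(H)\le\Delta(H)\le\Delta$, and let $p=p(n)$. Suppose that, for every $G_{\alpha'}$, with high probability $G_{\alpha'}\cup G(n,p)$ contains $H$. Then, for every $G_\alpha$, with high probability
$$h_r\big(G_\alpha\cup G(n,Cp),H\big)\ge \frac{cn}{r}\qquad\text{for all }r\ge2.$$
\end{theorem}

The constants do not depend on $r$, and the order $n/r$ is best possible for every $H$ and every $r\le n$; see Lemma~\ref{lem:nr}. One cannot take $\alpha'=\alpha$ in general. Indeed, for $1/2<\alpha<3/4$ no random edges are needed for a Hamilton cycle, but $\Omega(n)$ are needed for a biased one in two colours~\cite{CCY}.

Write $m_1(F)=\max e(F')/(v(F')-1)$, where the maximum is over subgraphs $F'\subset F$ with at least two vertices. We may feed into Theorem~\ref{thm:main} the existence theorems of Krivelevich, Kwan and Sudakov~\cite{KKS} for (i) below, of Balogh, Treglown and Wagner~\cite{BTW} for (ii), and of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP} for (iii) and (iv). Each of them states, for every $\alpha>0$, that $G_\alpha\cup G(n,p)$ contains $H$ with high probability when $p$ has the indicated form.

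\begin{corollary}\label{cor:main}
Fix $\alpha>0$. In each of the following cases, for every $G_\alpha$, with high probability $h_r\big(G_\alpha\cup G(n,p),H\big)=\Omega(n/r)$ for all $r\ge2$.
\begin{itemize}
\item[(i)] $H$ is a spanning tree with maximum degree $\Delta$, and $p\ge C(\alpha,\Delta)/n$.
\item[(ii)] $H$ is an $F$-factor, where $F$ has no isolated vertices, and $p\ge C(\alpha,F)n^{-1/m_1(F)}$.
\item[(iii)] $H$ has maximum degree $\Delta\ge5$ and no isolated vertices, and $p\gg n^{-2/(\Delta+1)}$.
\item[(iv)] $H$ is the $k$th power of a Hamilton cycle, $k\ge2$, and $p\ge n^{-1/k-\eta}$ for a suitable $\eta=\eta(\alpha,k)>0$.
\end{itemize}
\end{corollary}

For small $\alpha$, the order of $p$ in (i) and (ii) is needed even for one copy of $H$. The $K_{\Delta+1}$-factor shows that $n^{-2/(\Delta+1)}$ is the right order in (iii).

Our second result shows that the dense graph is essential. By the theorem of Johansson, Kahn and Vu~\cite{JKV}, $K_k$-factors appear in $G(n,p)$ at $p=n^{-2/k}(\log n)^{1/\binom k2}$. Colour-biased ones are forced only much later, and then the bias is asymptotically that of the complete graph.

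\begin{theorem}\label{thm:cliques}
Let $k\ge3$ and $k\mid n$.
\begin{itemize}
\item[(i)] If $p\ll n^{-2/(k+1)}$, then with high probability $h_2\big(G(n,p),F_{n,k}\big)=o(n)$.
\item[(ii)] If $p\gg n^{-2/(k+1)}$ and $r\ge2$ is fixed, then with high probability
$$h_r\big(G(n,p),F_{n,k}\big)=h_r(K_n,F_{n,k})-o(n)=\Omega(n).$$
\end{itemize}
\end{theorem}

The asymptotic value of $h_2(K_n,F_{n,k})$ was found by Christoph, Gishboliner and Krivelevich~\cite{CGK}. Part (ii) is close in spirit to recent results on monochromatic tilings in random graphs~\cite{ACF,FMT}. For small $\alpha$, adding $G_\alpha$ lowers the threshold for a $K_k$-factor only by a power of $\log n$. By Corollary~\ref{cor:main} and Theorem~\ref{thm:cliques}, it lowers the threshold for a biased one from $n^{-2/(k+1)}$ to $n^{-2/k}$.

The difficulty in Theorem~\ref{thm:main} is that we know nothing about the copy of $H$ supplied by the hypothesis, and that $H$ may be an expander, so that it cannot be built from small pieces. We first use a coupling to move the given copy to an almost uniformly random position (Lemma~\ref{lem:random}). We then take a large constant number of such copies and exchange their vertices along edges of $G_\alpha$. If few exchanges alter the colour count, then two typical vertices with many common neighbours see the rest of the graph in the same colours, up to a constant shift (Lemma~\ref{lem:switch}). This holds for the random edges as well as for the dense ones, and it forces the colour of a typical edge to depend only on the positions of its ends in a fixed partition of $V(G_\alpha)$ (Proposition~\ref{prop:structure}). Only boundedly many such patterns exist, so we can prepare suitable copies of $H$ for each before the colouring is chosen.

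Section~\ref{sec:upper} contains the upper bounds, including Theorem~\ref{thm:cliques}(i). We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:cliques}(ii) in Section~\ref{sec:cliques}. Three routine lemmas are proved in Section~\ref{sec:aux}. We omit floors and ceilings when they do not matter, and read probabilities larger than $1$ as $1$.

\section{Upper bounds: two constructions}\label{sec:upper}

The first construction shows that the bias in Theorem~\ref{thm:main} has the right order.

\begin{lemma}\label{lem:nr}
If $H$ has $n$ vertices and maximum degree at most $\Delta$, then $h_r(K_n,H)\le\Delta\lceil n/r\rceil$.
\end{lemma}

\begin{proof}
Split the vertices into sets $V_1,\dots,V_r$ of size at most $\lceil n/r\rceil$, and colour each edge with the least $i$ such that it meets $V_i$. A copy of $H$ has at most $\Delta|V_i|$ edges of colour $i$.
\end{proof}

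The second construction proves Theorem~\ref{thm:cliques}(i). We colour $G(n,p)$ so that the number of red edges in almost every $k$-clique is a sum of weights of its vertices. All $K_k$-factors then have almost the same number of red edges. To control the overlaps between cliques, we use an exploration of the kind used for the random Ramsey theorem; see~\cite{NS}.

Join two $k$-cliques if they share an edge, and call the union of the cliques in a connected component a \emph{cluster}. Distinct clusters are edge-disjoint. To \emph{explore} a cluster, start with one of its $k$-cliques, and repeatedly add a $k$-clique that shares an edge with the current graph but is not contained in it. A step has \emph{type} $(j,t)$ if the new clique meets the current graph in $j$ vertices and $\binom j2-t$ edges.

Put $w(F)=(k+1)v(F)-2e(F)$, so that $w(K_k)=2k$. A step of type $(j,t)$ decreases $w$ by
\begin{equation}\label{eq:cost}
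(j-2)(k-j)+2t,
\end{equation}
which we call its \emph{cost}. The cost is zero if $j=2$ and positive otherwise. A cluster $F$ is \emph{heavy} if $w(F)\le k+1$, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
If $p\ll n^{-2/(k+1)}$, then with high probability only $o(n)$ of the $k$-cliques of $G(n,p)$ lie in heavy clusters.
\end{lemma}

\begin{proof}
Write $p=\eps n^{-2/(k+1)}$. From a clique in a heavy cluster, explore until $w\le k+1$ for the first time. List the edges in order of discovery, and always add a clique through the earliest possible edge.

Suppose that this takes $s\ge1$ steps. The indices of the edges used form a non-decreasing sequence bounded by $k^2s$, so there are $2^{O(s)}$ choices for them. At most $k-1$ steps have $j>2$, and there are $(2s)^{O(1)}$ choices for these steps and the old vertices they use. Hence the exploration has one of $2^{O(s)}$ shapes. A shape $F$ has at most
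$$n^{v(F)}p^{e(F)}=n^{w(F)/(k+1)}\eps^{e(F)}\le\eps^sn$$
labelled copies in expectation. The sum over all $s$ and $F$ is $O(\eps n)$, and Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:light}
Every light cluster has an exploration in which all steps have $t=0$ and the following holds. If $k=3$, all steps have $j=2$. If $k=4$, all steps have $j\le3$. If $k\ge5$, all steps after the first have $j=2$. Moreover, every $k$-clique of the cluster is used in this exploration.
\end{lemma}

\begin{proof}
Every exploration of a light cluster has total cost at most $k-2$. As long as all steps have $t=0$, each complete subgraph of the current graph lies in one of the cliques used. This gives the last assertion.

For $k=3$, a step with $j=3$ costs at least $2$, so there is none. Let $k\ge4$. If two cliques of the cluster share at least three vertices, start with them. This costs at least $k-3$, so the later steps cost at most $1$ in total, and the claim follows from~\eqref{eq:cost}.

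Otherwise take any exploration, and suppose that it has a first step with $j\ge3$. By~\eqref{eq:cost}, either $t=0$, or $j=k$ and $t\le(k-2)/2$. In both cases the new clique shares a triangle with the current graph, and hence with one earlier clique. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}(i)]
Let $b=\binom k2$. We choose a vertex set $A$ and an integer $b_0$ as follows:
$$(|A|,b_0)=\begin{cases}(0,\,b/2)&\text{if $b$ is even},\\ (\lfloor n/2k\rfloor,\,(b-1)/2)&\text{if $b$ is odd and }k\ge6,\\ (\lfloor n/2\rfloor,\,0)&\text{if }k=3.\end{cases}$$
Give each $k$-clique $K$ the target $\tau(K)=b_0+|K\cap A|$. The targets in any $K_k$-factor sum to $e(F_{n,k})/2+O(1)$. By Lemma~\ref{lem:heavy}, it suffices to colour each light cluster so that each of its cliques $K$ has exactly $\tau(K)$ red edges. We follow the exploration from Lemma~\ref{lem:light}.

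If $k=3$, colour the edges inside $A$ red and the edges disjoint from $A$ blue. A triangle meeting both $A$ and its complement has two crossing edges, which must get different colours. At most one of them was coloured earlier, so this is possible.

If $k\ge4$, then $1\le\tau(K)\le b-1$, so any step with $j=2$ can be coloured. So can a step with $j=3$ when $k=4$, since the target is $3$ and there are three old and three new edges. It remains to colour the first two cliques $K,K'$ when they share $j\ge3$ vertices. Each has $a=b-\binom j2$ private edges, and $|\tau(K)-\tau(K')|\le k-j\le a$. The intervals
$$[\tau(K)-a,\tau(K)],\qquad[\tau(K')-a,\tau(K')],\qquad[0,b-a]$$
therefore intersect in pairs, and so contain a common integer. Colour that many shared edges red, and meet the two targets with the private edges.
\end{proof}

\section{From one copy to linear colour bias}\label{sec:main}

We deduce Theorem~\ref{thm:main} from the following dichotomy for two colours, whose hypothesis concerns only the given graph $G_\alpha$.

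\begin{theorem}\label{thm:dichotomy}
For all $\alpha,\theta>0$ and $\Delta\in\mathbb N$ there are $\eps,c,C>0$ with the following property. Let $G$ and $H$ be $n$-vertex graphs with $\delta(G)\ge\alpha n$ and $1\le\delta(H)\le\Delta(H)\le\Delta$. Suppose that with high probability $G\cup G(n,p)$ contains a copy of $H$ with at most $\eps n$ edges outside $G(n,p)$. Then with high probability every red--blue colouring of $G\cup G(n,Cp)$ contains either
\begin{itemize}
\item[(a)] a copy of $H$ with at least $(1-\theta)e(H)$ edges of one colour, or
\item[(b)] two copies of $H$ whose numbers of red edges differ by at least $cn$.
\end{itemize}
\end{theorem}

Throughout this section $G$, $H$ and $p$ are as in Theorem~\ref{thm:dichotomy}, and $V=V(G)$. We choose constants from right to left so that
$$1/n\ll\eps,c\ll\nu\ll1/L\ll\eta\ll\rho\ll\beta,1/\ell_0\ll\zeta\ll\alpha,\theta,1/\Delta.$$
We often use the following form of Azuma's inequality. If $X$ is a function of $m$ independent uniformly random bijections between $n$-sets, and exchanging two values of one bijection changes $X$ by at most $K$, then
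\begin{equation}\label{eq:azuma}
\Prob\big(|X-\E X|\ge t\big)\le2\exp\big(-t^2/(2K^2mn)\big).
\end{equation}

\subsection{A randomisation lemma}

Call two bijections $V(H)\to V$ \emph{close} if they differ on at most $12\sqrt\eps n$ vertices. We show that an embedding of $H$ can be placed close to a uniformly random bijection. At the end of the proof we will also need to make some swaps that depend on this bijection.

\begin{definition}
Let $\pi$ be an involution of $V$. A \emph{$\pi$-rule} $\Phi$ assigns to each bijection $f\colon V(H)\to V$ a bijection $\Phi(f)$, obtained from $f$ by swapping some of the pairs $\{u,\pi u\}$.
\end{definition}

\begin{lemma}\label{lem:random}
For every $\pi$-rule $\Phi$, we can couple $R\sim G(n,9p)$ with a uniformly random bijection $f\colon V(H)\to V$ so that, with probability $1-o(1)$, some embedding of $H$ in $G\cup R$ is close to $\Phi(f)$. The error term does not depend on $\pi$ or $\Phi$.
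\end{lemma}

The proof uses a comparison due to McDiarmid~\cite{McD}. Take finitely many coins, each showing heads with probability $p$, and divide them into groups. Declare some sets of coins \emph{winning}, where each winning set has at most one coin from each group. Then some winning set is at least as likely to show only heads when all coins are independent as when the groups are independent and the coins within each group agree. To see this, make the groups independent internally one at a time, conditioning on the other groups. If the outcome is not already decided, it depends on whether one of a certain non-empty set of coins in the current group shows heads. This has probability exactly $p$ before the change, and at least $p$ after it.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let $\omega=o(1)$ be the failure probability in the hypothesis of Theorem~\ref{thm:dichotomy}. For a set $\cA$ of bijections, say that a graph $R$ \emph{serves} $\cA$ if some embedding of $H$ in $G\cup R$ is close to $\Phi(f)$ for some $f\in\cA$. By the max-flow min-cut theorem, a coupling with failure probability at most $\omega$ exists provided that
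\begin{equation}\label{eq:hall}
\Prob\big(G(n,9p)\text{ serves }\cA\big)\ge|\cA|/n!-\omega\qquad\text{for every }\cA.
\end{equation}

Fix $\cA$. Let $\tau$ be a uniformly random permutation of $V$, and let $K=\lceil\eps^{-1/2}\rceil$. Cut each cycle of $\tau$ longer than $K$ into as few segments of at most $K$ vertices as possible, and close each segment into a cycle. The resulting permutation $\tau'$ differs from $\tau$ on at most $2n/K$ vertices. Put
$$\Lambda(u)=\{u,\ \tau'u,\ \pi\tau'u\}.$$
Each vertex lies in at most three of these sets.

For each pair $\{u,v\}\subset V$, create a group with one coin for each $(u',v')\in\Lambda(u)\times\Lambda(v)$ with $u'\ne v'$, and label this coin with the edge $u'v'$. A set of coins is winning if it has at most one coin from each group and its labels form a graph that serves $\cA$. Each edge labels at most nine coins. So, if all coins are independent, the labels of the heads form a graph that can be coupled to lie inside $G(n,9p)$. Applying McDiarmid's comparison for each $\tau$, we may instead let all coins in the group of $\{u,v\}$ show heads exactly when $uv\in R_0$, where $R_0\sim G(n,p)$ is independent of $\tau$.

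With probability $1-\omega$ there is an embedding $f_0$ of $H$ in $G\cup R_0$ with at most $\eps n$ edges outside $R_0$. Choose it as a function of $R_0$, and call the ends of these edges \emph{frozen}. Given $R_0$, the bijection $f=\tau f_0$ is uniformly random. It remains to find a winning set of heads when $f\in\cA$.

Let $\tau''$ agree with $\tau'$ on the cycles of $\tau'$ that have no frozen vertex, and be the identity elsewhere. Let $U$ be the set of vertices $u$ on these cycles with $\tau'u=\tau u$. Then
$$|V\setminus U|\le2n/K+2\eps Kn\le6\sqrt\eps n.$$
Starting from $\tau''f_0$, make those swaps $\{u,\pi u\}$ prescribed by $\Phi(f)$ that lie inside $\tau(U)$, and call the result $f_1$. This is a bijection, and it agrees with $\Phi(f)$ at every $x$ with $f(x),\pi f(x)\in\tau(U)$. Hence $f_1$ is close to $\Phi(f)$.

Moreover, $f_1(x)\in\Lambda(f_0(x))$ for all $x$, and $f_1(x)=f_0(x)$ if $f_0(x)$ is frozen. For each $xy\in E(H)$ with $f_0(x)f_0(y)\in R_0$, take a coin labelled $f_1(x)f_1(y)$ from the group of $\{f_0(x),f_0(y)\}$. These coins show heads and lie in distinct groups. The other edges of $H$ have not moved, so they lie in $G$. Our set of coins is therefore winning, which proves~\eqref{eq:hall}.
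\end{proof}

\subsection{A switching lemma}

Put $\mu=1/(6\Delta^3)$. A greedy choice gives at least $n/(\Delta^2+1)$ vertices of $H$ whose closed neighbourhoods $N_H[x]$ are pairwise disjoint. Among them we find disjoint sets $J_1,J_2,J_3$ of size $\mu n$, all of whose vertices have the same degree $d\ge1$. Fix an ordering of $N_H(x)$ for each $x\in J_1$, and set
$$\lambda=\alpha^\Delta/2,\qquad\sigma=\mu^2\lambda^2/2,\qquad M=\sigma\rho L/2.$$
Let $f_1,\dots,f_L\colon V(H)\to V$ be independent uniformly random bijections.

\begin{definition}
A \emph{$t$-tuple} is an ordered set $f_t(N_H(x))$ with $x\in J_1$. Its first entry is its \emph{head}, and the other entries form its \emph{tail}. Tuples with different $t$ are counted separately. A vertex is \emph{$t$-movable} if it equals $f_t(y)$ for some $y\in J_2$ such that $f_t(N_H(y))$ has at least $\lambda n$ common neighbours in $G$. Let $T(v,v')$ be the set of $t$ for which both $v$ and $v'$ are $t$-movable.
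\end{definition}

We need the following quasi-random properties, which are proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:quasi}
With high probability the following hold.
\begin{itemize}
\item[(Q1)] All but $\eta n^2$ pairs $v,v'$ satisfy $|T(v,v')|\ge\sigma L$.
\item[(Q2)] Let $t\in[L]$ and $v\in V$, and let $W$ be the common neighbourhood in $G$ of $d$ vertices, with $|W|\ge\lambda n$. Then at least $\rho n$ vertices $w\in J_3$ satisfy $f_t(w)\in W$ and $f_t(N_H(w))\subset N_G(v)$.
\item[(Q3)] If $|N_G(v)\cap N_G(v')|\ge\beta n$, then this set contains at least $\rho n$ $t$-tuples for every $t$.
\item[(Q4)] Let $A,B\subset V$ with $|A|\ge\eta n$ and $|B|\ge\beta n/4$. For all but at most $\sigma L/3$ values of $t$, at least $\rho|A|$ $t$-tuples have head in $A$ and tail inside $B$.
\item[(Q5)] If $A\subset V$ and $1\le|A|\le\eta n$, then fewer than $M|A|/4$ tuples in total have head in $A$ and tail meeting $A$.
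\end{itemize}
\end{lemma}

Fix $f_1,\dots,f_L$ with these properties. A \emph{host} is a graph $\Gamma\supset G$ on $V$ which, for each $t$, admits an embedding $\tilde f_t$ of $H$ close to $f_t$. We write red as $1$ and blue as $0$. A colouring $\chi\colon E(\Gamma)\to\{0,1\}$ is \emph{flat} if conclusion (b) of Theorem~\ref{thm:dichotomy} fails in $\Gamma$. Two distinct vertices $v,v'$ are \emph{linked} if
$$|N_G(v)\cap N_G(v')|\ge\beta n\qquad\text{and}\qquad|T(v,v')|\ge\sigma L.$$

\begin{lemma}\label{lem:switch}
For each linked pair $v,v'$ there is a set $D(v,v')$ of at least $(1-\eta)n$ vertices, depending only on $G$ and $f_1,\dots,f_L$, such that the following holds. For every flat colouring $\chi$ of a host $\Gamma$, there are a set $Z$ with $|Z|\le\nu n$ and numbers $s(v,v')\in\{-1,0,1\}$ such that
$$\chi(av)-\chi(av')=s(v,v')$$
whenever $v,v'\notin Z$ are linked and $a\in D(v,v')\setminus Z$ is adjacent to both in $\Gamma$.
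\end{lemma}

The point is that $D(v,v')$ is fixed before the colouring, while the exceptions that depend on the colouring lie in a single small vertex set. This lets us apply the lemma to the very sparse set of random edges. Local switches are a standard source of colour bias~\cite{BCJP,FHLT,HLM,CCY}. To make room for ours, we use the reservoir idea of~\cite{BMPP}.

\begin{proof}
\emph{Step 1: the sets $D(v,v')$.} Let $W=N_G(v)\cap N_G(v')$, and consider only the $t$-tuples with $t\in T(v,v')$. By (Q4), if $|A|\ge\eta n$ and $|B|\ge\beta n/4$, then more than $M|A|$ of them have head in $A$ and tail inside $B$.

Starting from $W$, repeatedly delete a vertex that heads fewer than $M$ of these tuples with tail inside the current set. Fewer than $\eta n$ vertices are deleted, since otherwise we could take $A$ to be the first $\eta n$ of them and $B=W\setminus A$. Let $W'$ be the set that remains. Define $D(v,v')$ to be the set of all vertices that head at least $M$ of these tuples with tail inside $W'$. Then $W'\subset D(v,v')$. Taking $A=V\setminus D(v,v')$ and $B=W'$ shows that $|D(v,v')|\ge(1-\eta)n$.

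\smallskip
\emph{Step 2: there are few switches.} Let $\chi$ be flat, and write $\psi_{v,v'}(z)=\chi(zv)-\chi(zv')$. Call $x\in J_1\cup J_2\cup J_3$ \emph{$t$-intact} if $\tilde f_t=f_t$ on $N_H[x]$. At most $12\sqrt\eps n$ of these vertices are not $t$-intact. A \emph{$t$-switch} consists of distinct $t$-intact vertices $x,x'\in J_1$ and $y,y'\in J_2$ such that
\begin{itemize}
\item $v=f_t(y)$ and $v'=f_t(y')$ are $t$-movable;
\item $v$ and $v'$ are adjacent in $\Gamma$ to all entries of the $t$-tuples of $x$ and $x'$;
\item $\psi_{v,v'}$ has different sums on these two tuples.
\end{itemize}

Suppose that there are $cn$ disjoint $t$-switches. For each of them, use (Q2) to choose a $t$-intact $w\in J_3$ such that $f_t(w)$ is a common neighbour of $f_t(N_H(y))$ in $G$, and $f_t(N_H(w))\subset N_G(f_t(x))$. Choose $w'$ in the same way for $x',y'$. Since $c,\eps\ll\rho$, all chosen vertices can be made distinct. Now modify $\tilde f_t$ by sending
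$$y\mapsto f_t(w),\quad w\mapsto f_t(x),\quad y'\mapsto f_t(w'),\quad w'\mapsto f_t(x'),\quad\{x,x'\}\to\{v,v'\}.$$
The set $J_1\cup J_2\cup J_3$ is independent in $H$. So we obtain an embedding whichever way round $x,x'$ are placed, and the effects of these choices on the number of red edges add up. For each switch the two choices give different numbers. Taking the larger every time, and then the smaller every time, contradicts flatness.

For each $t$ take a maximal family of disjoint $t$-switches. Let $Z_0$ be the union of the sets $f_t(N_H[x])$, over all $t$ and all $x\in J_1\cup J_2\cup J_3$ that belong to this family or are not $t$-intact. Then $|Z_0|\le L(\Delta+1)(4c+12\sqrt\eps)n\le\nu n/2$. Maximality gives the following.
\begin{itemize}
\item[$(*)$] If $v,v'\notin Z_0$ and $t\in T(v,v')$, then $\psi_{v,v'}$ has the same sum on all $t$-tuples inside $\big(N_\Gamma(v)\cap N_\Gamma(v')\big)\setminus Z_0$.
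\end{itemize}

Enlarge $Z_0$ by repeatedly adding a vertex that heads at least $M/2$ tuples whose tail meets the current set. If $|Z_0|>0$ vertices were ever added, the current set would violate (Q5). So the process ends with a set $Z$ of size at most $\nu n$. Every vertex outside $Z$ heads fewer than $M/2$ tuples whose tail meets $Z$.

\smallskip
\emph{Step 3: the function $\psi$ is constant.} Fix linked $v,v'\notin Z$, let $W,W'$ be as in Step 1, and write $\psi=\psi_{v,v'}$. Let $s=s(v,v')$ be the most frequent value of $\psi$ on $W\setminus Z$. Let $B$ be the subset of $W\setminus Z$ where $\psi=s$, and put $A=W\setminus(Z\cup B)$. Then $|B|\ge\beta n/4$.

Suppose that $|A|\ge\eta n$. By (Q4), applied to $(A,B)$ and to $(B,B)$, some $t\in T(v,v')$ has both a tuple inside $B$ and a tuple with head in $A$ and tail inside $B$. This contradicts $(*)$, so $|A|<\eta n$. The $t$-tuples are disjoint, so (Q3) now gives a $t$-tuple inside $B$ for every $t$. Thus the common sum in $(*)$ equals $ds$ for every $t\in T(v,v')$.

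Each $a\in A\cap W'$ heads more than $M/2$ tuples with $t\in T(v,v')$ and tail inside $W'\setminus Z$. Each of them has sum $ds$, while $\psi(a)\ne s$, so its tail meets $A\cap W'$. By (Q5), it follows that $A\cap W'$ is empty. In other words, $\psi=s$ on all of $W'\setminus Z$.

Finally, let $a\in D(v,v')\setminus Z$ be adjacent to $v$ and $v'$ in $\Gamma$. It heads a tuple with $t\in T(v,v')$ and tail inside $W'\setminus Z$. Hence $\psi(a)+(d-1)s=ds$, as required.
\end{proof}

\subsection{A structural proposition}

The following consequence of the regularity lemma is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:partition}
There is a partition $V=P_1\cup\dots\cup P_\ell$ into $\ell\le\ell_0$ classes of size $N=n/\ell$ such that, in each class, all but $\zeta N^3$ ordered triples have at least $\beta n$ common neighbours in $G$.
\end{lemma}

Fix such a partition. A \emph{pattern} is a symmetric function $g\colon V\times V\to\{0,1\}$ that is constant on each $P_i\times P_j$. There are at most $2^{\ell^2}$ patterns. We show that, once $O(n)$ more random edges are present, every flat colouring follows a pattern.

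\begin{proposition}\label{prop:structure}
Let $S\sim G(n,3L/n)$. With high probability there is a family $\cQ$ of at most $n^\ell$ graphs on $V$, each missing at most $\sqrt\zeta n^2$ ordered pairs, with the following property. For every flat colouring $\chi$ of a host $\Gamma\supset S$, there are $Q\in\cQ$, a pattern $g$ and a set $Z'$ with $|Z'|\le5\zeta^{1/4}n$ such that
$$\chi(uv)=g(u,v)\qquad\text{for every edge $uv$ of $\Gamma\cap Q$ with }u,v\notin Z'.$$
\end{proposition}

\begin{proof}
We first define $\cQ$. Call a triple \emph{linked} if its three pairs are linked and it has at least $\beta n$ common neighbours in $G$. By (Q1) and Lemma~\ref{lem:partition}, all but $2\zeta N^3$ ordered triples in each class are linked. Call $o\in P_i$ \emph{typical} if $(v,v',o)$ is linked for all but $4\zeta N^2$ pairs $(v,v')\in P_i^2$. At least half of each class is typical.

We may assume that $S$ contains $S_1\cup S_2$, where $S_1$ is a random digraph with arc probability $L/n$, with its directions forgotten, and $S_2\sim G(n,L/n)$ is independent of it. For $a\in V$ and $i\in[\ell]$, let $w_i(a)$ be a uniformly random out-neighbour of $a$ in $P_i$, if there is one. These choices are independent. Each $w_i(a)$ is defined with probability at least $1-\zeta$, and is then uniform on $P_i\setminus\{a\}$.

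Let $\mathbf o=(o_1,\dots,o_\ell)$ consist of typical vertices $o_i\in P_i$. Call $(a,v)\in V\times P_i$ \emph{good} if $w_i(a)$ is defined, $(v,w_i(a),o_i)$ is linked, and $a\in D(v,w_i(a))$. The expected number of pairs in $P_j\times P_i$ that are not good is at most $(5\zeta+\eta\ell+o(1))N^2$. By Hoeffding's inequality, with high probability this number is at most $6\zeta N^2$ for all $\mathbf o,i,j$.

Call distinct vertices $a,v$ \emph{partners} if both $(a,v)$ and $(v,a)$ are good. Call a vertex \emph{$i$-rich} if it has at least $0.99N$ partners in $P_i$. All but $13\zeta N^2$ pairs in $P_j\times P_i$ are partners, so all but $1300\zeta N$ vertices of $P_j$ are $i$-rich. Let $Q(\mathbf o)$ join partners $a\in P_j$ and $v\in P_i$ when $a$ is $i$-rich and $v$ is $j$-rich. Then
\begin{itemize}
\item[(S1)] $Q(\mathbf o)$ misses at most $\sqrt\zeta N^2$ pairs of each $P_j\times P_i$, and every $i$-rich vertex has at least $0.98N$ neighbours in $P_i$ in $Q(\mathbf o)$.
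\end{itemize}
Let $\cQ$ be the family of all $Q(\mathbf o)$. With high probability we also have:
\begin{itemize}
\item[(S2)] for every $Z$ with $|Z|\le\nu n$, at most $\eta n$ pairs $(a,i)$ satisfy $w_i(a)\in Z$;
\item[(S3)] if $Q\in\cQ$, $A,B\subset V$, and at least $\eta^2n^2$ pairs of $A\times B$ are edges of $Q$, then one of these is an edge of $S_2$.
\end{itemize}
Indeed, the count in (S2) is a sum of independent indicators with mean at most $2\ell\nu n$. So the two failure probabilities are at most $2^n(2e\ell\nu/\eta)^{\eta n}$ and $n^\ell4^ne^{-L\eta^2n/2}$.

Now let $\chi$ be a flat colouring of a host $\Gamma\supset S$, and take $Z$ and $s$ from Lemma~\ref{lem:switch}. Choose typical vertices $o_i\in P_i\setminus Z$ and let $Q=Q(\mathbf o)$. Put $\phi(v)=s(v,o_i)$ if $v\in P_i\setminus Z$ is linked to $o_i$, and $\phi(v)=0$ otherwise. A linked triple $(v,v',o_i)$ in $P_i\setminus Z$ has a common neighbour outside $Z$ lying in all three of the corresponding sets $D$, since $\beta>3\eta+\nu$. Therefore
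\begin{equation}\label{eq:potential}
s(v,v')=\phi(v)-\phi(v').
\end{equation}

Add to $Z$ every $a$ with $w_i(a)\in Z$ for some $i$. By (S2), the resulting set $Z_1$ has size at most $2\eta n$. For each $i$-rich $a\notin Z_1$, define
$$\kappa_i(a)=\chi(aw_i(a))-\phi(a)-\phi(w_i(a))\in\{-2,\dots,3\}.$$
Let $av$ be an edge of $\Gamma\cap Q$ with $a\in P_j\setminus Z_1$ and $v\in P_i\setminus Z_1$. As $(a,v)$ is good, Lemma~\ref{lem:switch} and~\eqref{eq:potential} give $\chi(av)-\chi(aw_i(a))=\phi(v)-\phi(w_i(a))$. The same argument applies to $(v,a)$, so
\begin{equation}\label{eq:kappa}
\chi(av)-\phi(a)-\phi(v)=\kappa_i(a)=\kappa_j(v).
\end{equation}

Fix $i,j$. The function $\kappa_j$ takes some value $c_{ij}$ on a set $B$ of at least $0.15N$ $j$-rich vertices of $P_i\setminus Z_1$. Let $A$ be the set of $i$-rich vertices $a\in P_j\setminus Z_1$ with $\kappa_i(a)\ne c_{ij}$. By~\eqref{eq:kappa}, no edge of $S_2\cap Q$ joins $A$ to $B$. By (S1), each vertex of $A$ has at least $N/10$ neighbours in $B$ in $Q$. Hence $|A|\le10\ell\eta^2n$, by (S3). Adding these sets to $Z_1$ for all $i,j$, we obtain a set $Z_2$ of size at most $3\eta n$ such that
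\begin{equation}\label{eq:additive}
\chi(av)=\phi(a)+\phi(v)+c_{ij}
\end{equation}
for every edge of $\Gamma\cap Q$ between $P_j\setminus Z_2$ and $P_i\setminus Z_2$.

Split $P_i\setminus Z_2$ into three sets according to the value of $\phi$. By (S1) and (S3), any of them with at least $2\zeta^{1/4}N$ vertices spans an edge of $S_2\cap Q$. If two of them did so, then by~\eqref{eq:additive} the colours of these two edges would differ by at least $2$, which is impossible. So only one of the three sets is this large. Add the other two to $Z_2$, for each $i$, and call the result $Z'$. Then $|Z'|\le5\zeta^{1/4}n$, and $\phi$ is constant on each $P_i\setminus Z'$. By~\eqref{eq:additive}, all edges of $\Gamma\cap Q$ between $P_i\setminus Z'$ and $P_j\setminus Z'$ have the same colour. These colours define $g$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:dichotomy} and~\ref{thm:main}}

For a pattern $g$, let $\bar g$ be its mean on $V\times V$. For a bijection $f\colon V(H)\to V$, let
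$$g(f)=\sum_{xy\in E(H)}g(f(x),f(y))$$
be the number of red edges predicted by $g$. Given an involution $\pi$, let $\Phi_g$ be the $\pi$-rule that swaps $\{u,\pi u\}$ exactly when both vertices lie in $f(J_1)$ and this swap alone would increase $g(f)$. As $J_1$ is independent, the gains from different swaps add up. Swapping the favourable pairs in a random embedding is an idea used in~\cite{CGK} for the complete graph.

\begin{lemma}\label{lem:gain}
Let $f$ be a uniformly random bijection, and let $\pi$ be given by an independent uniformly random maximum matching of the complete graph on $V$. If $\theta/2\le\bar g\le1-\theta/2$, then
$$\E\,g(\Phi_g(f))\ge\E\,g(f)+\mu^2\theta^2n/300.$$
\end{lemma}

\begin{proof}
Let $u,u',z,z'$ be independent uniformly random vertices. Let $b(u)$ be the majority value of $g(u,\cdot)$, let $m(u)$ be the proportion of vertices at which $g(u,\cdot)\ne b(u)$, and let $\bar m=\E\,m(u)$. As $g$ is symmetric, $\Prob(b(u)\ne b(z))\le2\bar m$. So the rarer value of $b$ has frequency at most $2\bar m$, and $g$ differs from a constant on at most $3\bar mn^2$ pairs. Hence $\bar m\ge\theta/6$.

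Put $Y(z)=g(u',z)-g(u,z)$. If $g(u,z)$ differs from both $g(u,z')$ and $g(u',z)$, then $Y(z)\ne Y(z')$. Given $u$ and $z$, this happens with probability at least $m(u)m(z)$. Thus
$$\Prob\big(Y(z)\ne Y(z')\big)\ge\bar m^2\ge\theta^2/36.$$

A given pair $\{u,u'\}$ of the matching lies in $f(J_1)$ with probability $\mu^2-o(1)$. In that case, swapping it changes $g(f)$ by
$$X=\sum_{i=1}^d\big(Y(z_i)-Y(z_i')\big),$$
where the $z_i$ and $z_i'$ are the images of the neighbours of $f^{-1}(u)$ and $f^{-1}(u')$. Up to an error $o(1)$ in total variation, all these vertices are independent and uniform. Then $X$ is an integer with a distribution symmetric about $0$. Conditioning on everything but $z_1$, we get
$$\Prob(X\ne0\mid u,u')\ge1-\max_y\Prob\big(Y(z)=y\mid u,u'\big)\ge\tfrac12\Prob\big(Y(z)\ne Y(z')\mid u,u'\big).$$
Therefore $\E\max\{X,0\}\ge\theta^2/144-o(1)$. Summing over the $\lfloor n/2\rfloor$ pairs proves the lemma.
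\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Since $e(H)\ge n/2$, the hypothesis implies that $G(n,p)$ has at least $n/4$ edges with high probability. Hence $p\ge1/(4n)$. We expose the random edges in three independent rounds.

First apply Lemma~\ref{lem:random} $L$ times, independently and with no swaps. With high probability the bijections $f_1,\dots,f_L$ satisfy Lemma~\ref{lem:quasi}, and the union of $G$ with these $L$ random graphs is a host. Next expose $S$, and fix the family $\cQ$ from Proposition~\ref{prop:structure}.

In the third round, apply Lemma~\ref{lem:random} once with no swaps, obtaining a uniformly random bijection $f^*$. Apply it also once for each pattern $g$, with a random $\pi$ as in Lemma~\ref{lem:gain} and the rule $\Phi_g$, and write $f^g$ for the resulting bijection $\Phi_g(f)$. Call $f^*$ and the $f^g$ the \emph{test bijections}. Let $\Gamma$ be the union of $G$ and all the random graphs. We may take $\Gamma\subset G\cup G(n,Cp)$, where $C=9(L+2^{\ell_0^2}+1)+12L$.

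With high probability the following hold:
\begin{itemize}
\item[(T1)] each test bijection is close to an embedding of $H$ in $\Gamma$;
\item[(T2)] for each $Q\in\cQ$, each test bijection maps at most $\zeta^{1/4}n$ edges of $H$ outside $Q$;
\item[(T3)] for each pattern $g$, we have $|g(f^*)-\bar ge(H)|\le\zeta n$ and $g(f^g)\ge\E\,g(f^g)-\zeta n$.
\end{itemize}
Here (T1) comes from Lemma~\ref{lem:random}. For (T2), note that $\Phi_g(f)$ maps an edge $xy$ to one of the four pairs in $\{f(x),\pi f(x)\}\times\{f(y),\pi f(y)\}$, each of which is asymptotically uniform. So the expected number of edges mapped outside $Q$ is at most $3\Delta\sqrt\zeta n$, and the same bound holds for $f^*$. Generate $\pi$ by pairing consecutive vertices in a random ordering of $V$. An exchange in $f$ or in this ordering changes $\Phi_g(f)$ at $O(1)$ vertices. Now (T2) and (T3) follow from~\eqref{eq:azuma} and a union bound, as $\E\,g(f^*)=\bar ge(H)+O(1)$.

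Let $\chi$ be a red--blue colouring of $\Gamma$ for which (b) fails. It is flat, so Proposition~\ref{prop:structure} gives $Q$, $g$ and $Z'$. By (T1) and (T2), for each test bijection $f'$ there is a copy of $H$ in $\Gamma$ whose number of red edges differs from $g(f')$ by at most
$$\zeta^{1/4}n+\Delta|Z'|+12\Delta\sqrt\eps n\le7\Delta\zeta^{1/4}n.$$
Suppose that $\theta/2\le\bar g\le1-\theta/2$. By Lemma~\ref{lem:gain} and (T3), the copy for $f^g$ has at least
$$\big(\mu^2\theta^2/300-3\zeta-14\Delta\zeta^{1/4}\big)n\ge cn$$
more red edges than the copy for $f^*$, a contradiction. So $\bar g$ is within $\theta/2$ of $0$ or $1$. By (T3), the copy for $f^*$ satisfies (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eps,c,C$ from Theorem~\ref{thm:dichotomy} with $\theta=1/4$, where we may assume $c\le1/12$. Put $\alpha'=\alpha\eps/(2\Delta)$. A random choice gives a set $U$ of $\eps n/\Delta$ vertices in which every vertex of $G_\alpha$ has at least $\alpha'n$ neighbours. The edges of $G_\alpha$ that meet $U$ form a graph of minimum degree at least $\alpha'n$, and a copy of $H$ can use at most $\eps n$ of them. So the hypothesis of Theorem~\ref{thm:dichotomy} holds for $G=G_\alpha$.

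Given an $r$-colouring, call the first $\lfloor r/2\rfloor$ colours red and the others blue. Note that $q=\lfloor r/2\rfloor/r$ lies in $[1/3,1/2]$. In both cases (a) and (b), the number of red edges in some copy of $H$ differs from $qe(H)$ by at least $cn/2$. Thus either the red colours or the blue colours together exceed their share by $cn/2$, and one colour appears on at least $e(H)/r+cn/(2r)$ edges. The theorem follows with $c/2$ in place of $c$.
\end{proof}

\section{Colour-biased clique factors in random graphs}\label{sec:cliques}

Since $h_r(K_n,F_{n,k})=\Omega(n)$, by~\cite{CCGL} or by Corollary~\ref{cor:main}, the next statement implies Theorem~\ref{thm:cliques}(ii).

\begin{theorem}\label{thm:transfer}
For all $k\ge3$, $r\ge2$ and $\theta>0$ there is $C>0$ such that, if $k\mid n$ and $p\ge Cn^{-2/(k+1)}$, then with high probability
$$h_r\big(G(n,p),F_{n,k}\big)\ge h_r(K_n,F_{n,k})-\theta n.$$
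\end{theorem}

We find a biased tiling by the sparse regularity method, which was used for monochromatic tilings in~\cite{FMT}, and complete it with an absorber. The constants in this section are unrelated to those in Section~\ref{sec:main}.

\subsection{An absorber lemma}

\begin{lemma}\label{lem:absorber}
For all $k\ge3$ and $\gamma>0$ there are $\xi,C>0$ such that, if $p\ge Cn^{-2/(k+1)}$, then with high probability $R\sim G(n,p)$ has a set $A$ of at most $\gamma n$ vertices with the following property. If $U$ is disjoint from $A$, $|U|\le\xi n$ and $k$ divides $|A|+|U|$, then $R[A\cup U]$ has a $K_k$-factor.
\end{lemma}

We follow the template method of Montgomery~\cite{Mon}, in the form used for clique factors by Nenadov and Pehova~\cite{NP}. Montgomery showed that, for large $m$, there is a bipartite graph of maximum degree at most $100$ with parts $X$ and $Y\cup Z$, where $|X|=3m$ and $Y,Z$ are disjoint sets of size $2m$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $m$-set $Z'\subset Z$. We also need a covering lemma, which is proved in Section~\ref{sec:aux}.

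\begin{lemma}\label{lem:cover}
For all $k\ge3$ and $z>0$ there are $\xi,C>0$ such that the following holds with high probability, for any fixed set $Z$ of $zn$ vertices and $p\ge Cn^{-2/(k+1)}$. Every set $U$ of at most $\xi n$ vertices outside $Z$ is covered by disjoint $k$-cliques of $G(n,p)$, each with one vertex in $U$ and $k-1$ vertices in $Z$.
\end{lemma}

Recall also that at this density, by Janson's inequality~\cite{JLR}, with high probability every set of a given linear size contains a $k$-clique.

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Let $s$ be a large constant. A \emph{chain} with ends $u_0,u_s$ consists of vertices $u_0,\dots,u_s$ and disjoint $(k-1)$-cliques $B_1,\dots,B_s$, with $B_i$ completely joined to $u_{i-1}$ and $u_i$. Deleting either end leaves a graph with a $K_k$-factor.

In the template, replace each vertex of $X$ by $k-1$ vertices, so that each edge becomes a $k$-set $e$. Start with no edges on these vertices. For each $e$, add a new $k$-clique, and join its vertices to those of $e$ by $k$ disjoint chains whose interior vertices are new. The new vertices have a $K_k$-factor both with and without $e$. Call the resulting graph $F$. Then $F-Z''$ has a $K_k$-factor for every $m$-set $Z''\subset Z$. The graph $F$ has bounded degree, and we choose $m=\Theta(n)$ so that $v(F)\le\gamma n$.

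We claim that $m_1(F)<(k+1)/2$. The graph $F$ is an edge-disjoint union of \emph{pieces}, each a copy of $K_k$ or of $K_{k+1}$ minus an edge. These have $m_1\le a:=(k+1)/2-1/k$. It suffices to consider a $2$-connected subgraph $F'$ not contained in a piece. If $F'$ has an edge in a chain, it passes through the whole chain. It then has some number $i\ge s$ of interior vertices there, and at most $a(i+1)$ edges. In one of the added $k$-cliques, it has at most $a$ edges per vertex. Hence
$$e(F')\le a(1+1/s)v(F')\le a(1+1/s)^2\big(v(F')-1\big),$$
which proves the claim, with a constant to spare, for large $s$.

Frankston, Kahn, Narayanan and Park~\cite{FKNP} proved that, if a random copy of $F$ in $K_n$ contains each edge set $I$ with probability at most $q^{|I|}$, then the threshold for $F\subset G(n,p)$ is $O(q\log n)$. If $I$ covers $v$ vertices and has $b$ components, this probability is at most
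$$\frac{n^b\Delta(F)^{v-b}}{n(n-1)\cdots(n-v+1)}\le\big(e^2\Delta(F)/n\big)^{v-b},$$
and it is zero unless $|I|\le m_1(F)(v-b)$. So we may take $q=O(n^{-1/m_1(F)})$, and with high probability $G(n,p/2)$ contains a copy of $F$. Let $A$ be its vertex set, and apply Lemma~\ref{lem:cover} to $Z$ and an independent copy of $G(n,p/2)$. We may assume $k\xi n\le m$.

Given $U$, cover it using $(k-1)|U|$ vertices of $Z$. Since $k$ divides both $|A|-m$ and $|A|+|U|$, it divides $m-(k-1)|U|$. We can therefore remove further $k$-cliques from $Z$ until exactly $m$ of its vertices are used. The rest of $A$ has a $K_k$-factor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}

A pair of disjoint vertex sets is \emph{$(\delta,p)$-regular} if passing to subsets of relative size at least $\delta$ changes its edge density by at most $\delta p$. We use the following case of the K\L R conjecture for random graphs, proved by Conlon, Gowers, Samotij and Schacht~\cite{CGSS}.

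\begin{lemma}[Conlon, Gowers, Samotij and Schacht]\label{lem:KLR}
For all $k\ge3$ and $a>0$ there is $\delta>0$ such that, for every $b>0$ and some $C>0$, the following holds with high probability when $p\ge Cn^{-2/(k+1)}$. Let $G'\subset G(n,p)$, and let $V_1,\dots,V_k$ be disjoint sets of equal size at least $bn$. If every pair $(V_i,V_j)$ is $(\delta,p)$-regular with density at least $ap$ in $G'$, then $G'$ has a $k$-clique with one vertex in each $V_i$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For $k\mid m$, let $b_m=(k-1)/(2r)+h_r(K_m,F_{m,k})/m$. Thus every $r$-colouring of $K_m$ has a $K_k$-factor with at least $b_mm$ edges of one colour. Fix a large $m$ with $b_m\ge\limsup_jb_j-\theta/4$. It suffices to find a $K_k$-factor with at least $(b_m-\theta/2)n$ edges of one colour.

Put $\gamma=\theta/(10k)$ and let $\delta\ll1/m$. Let $R\sim G(n,p)$, and take $A$ and $\xi$ from Lemma~\ref{lem:absorber}. Given an $r$-colouring of $R$, apply the sparse regularity lemma~\cite[Section~8.3]{JLR} to the colour classes of $R-A$. It splits all but $\delta n$ of the vertices into $t$ equal parts, where $1/\delta\le t=O(1)$, so that all but $\delta t^2$ pairs of parts are $(\delta,p)$-regular in every colour. By Chernoff's inequality, we may assume that each pair of parts has density at least $p/2$ in $R$. Colour each pair with a colour of density at least $p/(2r)$. This gives an $r$-colouring of $K_t$.

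For a random $m$-set of parts, let $X_i$ be the largest number of edges of colour $i$ in a $K_k$-factor on this set. Always $\max_iX_i\ge b_mm$. Replacing one part changes $X_i$ by at most $k$, so Azuma's inequality gives $\E|X_i-\E X_i|=O(k\sqrt m)$. Hence some colour $i$ has $\E X_i\ge(b_m-\theta/10)m$.

Split all but fewer than $m$ of the parts at random into $m$-sets, and discard those containing an irregular pair. Each is discarded with probability at most $2\delta m^2$. So some outcome gives disjoint $k$-cliques in $K_t$ that use only regular pairs and have at least $(b_m-\theta/5)t$ edges of colour $i$.

For each of these cliques, keep between each two of its parts only the edges in the colour of that pair. Subsets of relative size at least $\gamma$ form $(2\delta/\gamma,p)$-regular pairs of density at least $p/(3r)$. Repeated use of Lemma~\ref{lem:KLR} therefore covers all but a $\gamma$-fraction of these parts by disjoint $k$-cliques of $R$, coloured in the same way as the clique of $K_t$. In total they have at least
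$$(1-2\gamma-\delta)(b_m-\theta/5)n\ge(b_m-\theta/2)n$$
edges of colour $i$. Add disjoint $k$-cliques until at most $\xi n$ vertices outside $A$ are uncovered, and absorb these into $A$.
\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:quasi}]
A random $d$-tuple has at least $(2\lambda-o(1))n$ common neighbours in $G$ on average, so it has at least $\lambda n$ with probability at least $\lambda-o(1)$. Hence two given vertices are both $t$-movable with probability at least $2\sigma-o(1)$, independently for different $t$. As $L$ is large, $\Prob(|T(v,v')|<\sigma L)\le\eta/2$. An exchange in $f_t$ changes the status of $O(1)$ vertices, and so of $O(n)$ pairs. Now (Q1) follows from~\eqref{eq:azuma}.

The counts in (Q2) and (Q3) have expectation at least $(\mu\lambda\alpha^\Delta-o(1))n$ and $(\mu\beta^\Delta-o(1))n$, both of which exceed $2\rho n$. An exchange alters them by at most $2$, and there are polynomially many of them. So~\eqref{eq:azuma} applies again.

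For fixed $A$, $B$ and $t$, the count in (Q4) has expectation at least $\mu(\beta/5)^\Delta|A|\ge2\rho|A|$. By~\eqref{eq:azuma}, it is below $\rho|A|$ with probability at most $2e^{-\rho^2\eta^2n/8}$. These events are independent for different $t$. Thus (Q4) fails with probability at most
$$4^n2^L\big(2e^{-\rho^2\eta^2n/8}\big)^{\sigma L/3}=o(1).$$

For (Q5), fix $A$ of size $a\le\eta n$, and put $m=\lceil Ma/4\rceil\ge4a$. There are at most $Ln$ ways to choose a tuple and a position in its tail. For $m$ such choices in distinct tuples, all the heads and chosen entries lie in $A$ with probability at most $(a/n)^{2m}$. So $A$ violates (Q5) with probability at most
$$\binom{Ln}{m}\Big(\frac an\Big)^{2m}\le\Big(\frac{8e}{\sigma\rho}\cdot\frac an\Big)^m\le\Big(\frac an\Big)^{m/2}\le\Big(\frac an\Big)^{2a}.$$
The sum over all $A$ is at most $\sum_{1\le a\le\eta n}(ea/n)^a=o(1)$.
\end{proof}

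\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Apply the degree form of the regularity lemma~\cite{KS} to $G$, with regularity parameter $\delta=\zeta/10$ and density parameter $\alpha/2$. We obtain $\ell\le\ell_0$ equal parts and at most $\delta n$ exceptional vertices. Since $\delta(G)\ge\alpha n$, each part $V_i$ forms a $\delta$-regular pair of density at least $\alpha/2$ with some $V_j$, in a subgraph of $G$. Using regularity three times, all but $3\delta|V_i|^3$ triples in $V_i$ have at least $(\alpha/2-\delta)^3|V_j|\ge\beta n$ common neighbours. Distribute the exceptional vertices evenly. At most a $3\delta$-fraction of the triples in each new class contain one of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $D=|Z|p$, so that $D\gg\log n$. With high probability the following hold.
\begin{itemize}
\item[(i)] Every $u\notin Z$ has between $D/2$ and $2D$ neighbours in $Z$.
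\item[(ii)] For every $u\notin Z$, any $D/4$ of these neighbours span a $(k-1)$-clique.
\item[(iii)] If $U'\cap Z=\emptyset$, $1\le|U'|\le\xi n$, $T\subset Z$ and $|T|\le k^2|U'|$, then $e(U',T)<|U'|D/4$.
\end{itemize}
Chernoff's inequality gives (i). For (ii), expose the edges leaving $Z$ first, and put $j=D/4$. The quantity $jp^{(k-1)/2}\ge zC^{(k+1)/2}/4$ is large. By Janson's inequality, a given $j$-set spans no $(k-1)$-clique with probability at most
$$\exp\Big(-\Omega_k\big(\min_{2\le i\le k-1}j^ip^{\binom i2}\big)\Big)\le\exp\big(-\Omega_k(j^2p^{(k-1)/2})\big)\le e^{-3D},$$
and there are at most $n2^{2D}$ sets to consider. For (iii), given sets with $|U'|=a$ fail with probability at most $(4ek^2a/|Z|)^{aD/4}\le2^{-aD/4}$ when $\xi$ is small, and there are at most $n^{2k^2a}$ choices for them.

For $u\in U$, let $\mathcal L_u$ be the family of $(k-1)$-cliques in $N(u)\cap Z$. By the theorem of Aharoni and Haxell~\cite{AH}, these families have disjoint representatives provided that, for every non-empty $U'\subset U$, the family $\bigcup_{u\in U'}\mathcal L_u$ has more than $(k-1)(|U'|-1)$ disjoint members. If this fails, a maximal collection of disjoint members covers a set $T$ of size at most $k^2|U'|$. By (i) and (iii), some $u\in U'$ has at least $D/4$ neighbours in $Z\setminus T$. Then (ii) contradicts maximality.
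\end{proof}

\end{document}
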